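\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TL}{\mathit{TL}}
\newcommand{\BTL}{\mathit{BTL}}
\newcommand{\CTL}{\mathit{CTL}}
\newcommand{\ECTL}{\mathit{ECTL}}
\newcommand{\EX}{\mathsf{EX}}
\newcommand{\E}{\mathsf{E}}

\title{Expressiveness of future modalities for branching time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rabinovich and Maoz conjectured that none of the branching time logics
$\BTL_k$, $k\ge 2$, has a finite base of modalities. We prove the conjecture
in a stronger form: fairness with respect to $n$ predicates can be expressed
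by future modalities of arity $m$ if and only if $n<2^m$. No definability is
required of the modalities. Hence no finite set of future modalities is as
expressive as $\ECTL^+$ or $\CTL^*$. For $\CTL^*$ this remains true over the
binary tree. If the modalities are definable in monadic second order logic,
it remains true for both logics over the binary tree with one predicate.
\end{abstract}

\section{Introduction}

Linear time has a canonical temporal logic. Two modalities express all the
first order properties of a computation \cite{Kamp68}, and in discrete time
``Until'' alone suffices for the properties of its future \cite{GPSS80}.

Branching time has many logics. The logic $\CTL$ \cite{CE81} has finitely
many modalities, but it cannot speak of fairness \cite{EH86}. The basic
fairness property is
\[
F_n(X_1,\dots,X_n):\quad\text{``on some path each of $X_1,\dots,X_n$ holds
infinitely often''.}
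\]
The usual extensions that express these properties, such as fair $\CTL$
\cite{EL87}, $\ECTL^+$ and $\CTL^*$ \cite{EH86}, all have infinitely many
modalities. Could a better choice of modalities have kept their number
finite?

Rabinovich and Maoz \cite{RM01} studied this question through a hierarchy of
logics $\BTL_k$. A modality of $\BTL_k$ says that some path satisfies a given
first order formula of quantifier depth at most $k$. They showed that the
hierarchy is infinite and exhausts $\CTL^*$. Therefore $\CTL^*$ has no
\emph{finite base}: it is not equivalent to a logic with finitely many
modalities. They conjectured that the same is true of each $\BTL_k$ with
$k\ge2$. Rabinovich and Schnoebelen \cite{RS06} settled the case $k=2$, and
proved that $\BTL_2$ is equivalent to $\ECTL^+$. As far as we know the cases
$k\ge3$ have remained open. For finite forests, Boja\'nczyk, Straubing and
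Walukiewicz \cite{BSW12} gave an algebraic proof that $\CTL^*$, first order
logic and propositional dynamic logic have no finite base.

A logic without a finite base may still be a fragment of a stronger logic
that has one. For this reason the case $k=2$ does not imply the other cases.
For the same reason the result on $\CTL^*$ leaves open whether finitely many
stronger modalities can express all of $\CTL^*$.

We show that no choice of modalities will do. We ask of a modality only that
it be a \emph{future modality}: its truth at a node is determined by the
subtree at that node. Our results are the following.
\begin{enumerate}[$\bullet$]
\item $F_n$ is expressible by future modalities of arity $m$ exactly when
$n<2^m$. The lower bound holds for the computation trees of finite systems.
The conjecture of Rabinovich and Maoz follows for every $k\ge2$.
\item Over the binary tree, no family of future modalities of bounded arity
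expresses all of $\BTL_3$. The same holds over finite binary trees.
\item Over the binary tree, no finite family of future modalities definable
in monadic second order logic expresses all the formulas of $\BTL_2$ in a
\emph{single predicate}. Here the modalities may even distinguish the left
child from the right child.
\end{enumerate}

In the first two results the modalities may count children, compare
subtrees, or test non-regular properties of paths as in \cite{AHKLL10}. They
may have no definition at all. In this respect the results resemble Hella's
arity theorems for generalized quantifiers \cite{Hella96}. The third result
shows that the failure does not come from an unlimited supply of predicate
names.

Several of the tools are known. Models built in layers, with more layers for
deeper formulas, go back to Emerson and Halpern \cite{EH86}. Hirshfeld and
Rabinovich \cite{HR07} prove incompleteness of metric temporal logics by
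showing that every formula reduces to a trivial predicate in suitable models,
and by counting truth tables of bounded quantifier depth. We use both
devices, and in the last proof also the composition method \cite{She75}. The
new ingredient is an exchange of two labels. It destroys the required path,
and it is placed so that no modality in the formula can detect it.

Section~\ref{sec:def} contains the definitions. Section~\ref{sec:fair}
determines the arity needed for fairness and proves the conjecture.
Section~\ref{sec:binary} treats the binary tree, and Section~\ref{sec:one}
treats formulas in one predicate.

\section{Trees and Branching Time Temporal Logic}\label{sec:def}

\subsection{Trees}

A \textbf{tree} is a partial order with a least element, the root, in which
the predecessors of every node form a finite chain. The immediate successors
of a node are its children. Except in Remark~\ref{rem:finite}, every node has
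a finite, nonzero number of children. A \textbf{path} from $u$ is an infinite
sequence of nodes that starts at $u$ and passes at each step to a child.

A \textbf{structure} is a tree with monadic predicates $P_1,P_2,\dots$. We
write $T_u$ for the substructure of $T$ that consists of $u$ and its
descendants. The computation tree of a finite system is the structure
obtained by unwinding a finite Kripke structure from one of its states.
Inexpressibility passes from a class of structures to every larger class, so
our negative results apply also when more general trees are admitted.

We will often describe predicates by \textbf{labels} $0,1,\dots,n$. A node
with label $a\ge1$ satisfies $P_a$ and no other predicate. A node with label
$0$ satisfies no predicate.

\subsection{Temporal Logics}

Fix $m\ge1$. A \textbf{coloured tree} is a tree with a map from its nodes to
$\{0,1\}^m$. It carries no other predicates.

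\begin{definition}
A \emph{future modality of arity $m$} is a class of coloured trees that is
closed under isomorphism.
\end{definition}

The formulas of a temporal logic are built from predicate names by Boolean
connectives and by forming $O(\varphi_1,\dots,\varphi_m)$, where $O$ is one
of its modalities. To evaluate this formula at a node $u$, colour each node
of $T_u$ by the truth values of $\varphi_1,\dots,\varphi_m$ at that node. The
formula holds at $u$ if the resulting coloured tree belongs to $O$.

By induction, the truth of a formula at $u$ depends only on the isomorphism
type of $T_u$. We write $T\models\varphi$ if $\varphi$ holds at the root of
$T$. The \textbf{depth} of a formula is the nesting depth of its modalities.

Let $\TL_m$ be the logic that has \emph{all} the future modalities of arity
$m$. Arguments can be ignored, so $\TL_m$ contains every logic whose
modalities are future modalities of arity at most $m$.

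A modality is usually given by a \textbf{truth table}, a formula
$\alpha(x_0,X_1,\dots,X_m)$ of monadic second order logic. If the truth of
$\alpha$ at $u$ depends only on $T_u$, then $\alpha$ defines a future
modality. A logic \textbf{has a finite base} if it has the same expressive
power as a temporal logic with finitely many modalities.

\subsection{$\BTL_k$ - Branching Time Logics}

Let $\alpha(x_0,X_1,\dots,X_m)$ be a first order formula of the monadic logic
of order. The modality $\E\alpha$ holds at $u$ if some path from $u$,
regarded as a linear order, satisfies $\alpha$ with $x_0=u$. The logic
$\BTL_k$ has the modalities $\E\alpha$ for $\alpha$ of quantifier depth at
most $k$. We need three examples.

\begin{definition}\hfill
\begin{enumerate}[(1)]
\item The modality $\EX$ says that some child satisfies $X$. Its path formula
is
\[\exists x\,\bigl(x_0<x\wedge X(x)\wedge\neg\exists z\,(x_0<z<x)\bigr).\]
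\item The \emph{fairness modality} $F_n$ has the path formula
\[\bigwedge_{i=1}^n\forall x\,\bigl(x_0\le x\to
\exists y\,(x<y\wedge X_i(y))\bigr).\]
\item The \emph{non-repetition modality} $R_n$ says that on some path no
$X_i$ holds at two consecutive nodes. Its path formula is
\[\forall x\,\forall y\,\Bigl(\bigl(x_0\le x<y\wedge
\bigvee_{i=1}^n(X_i(x)\wedge X_i(y))\bigr)\to\exists z\,(x<z<y)\Bigr).\]
\end{enumerate}
\end{definition}

Thus $\EX$ and $F_n$ belong to $\BTL_2$, and $R_n$ belongs to $\BTL_3$. When
we omit the arguments of $F_n$ or $R_n$, they are $P_1,\dots,P_n$.

\section{Fairness modalities which are not expressible with bounded arity}
\label{sec:fair}

The conjecture will follow from this theorem.

\begin{theorem}\label{thm:fair}
$F_n$ is expressible in $\TL_m$ if and only if $n<2^m$. If $n\ge2^m$ then no
formula of $\TL_m$ is equivalent to $F_n$, even over the computation trees of
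finite systems.
\end{theorem}

With $n\ge2^m$ there are more labels than colours, so each application of a
modality confuses two labels. Different applications may confuse different
pairs. We therefore build a system in levels, where each level is prepared
for one pair and each pair comes up many times.

\subsection*{The models}

Fix $n\ge2^m$ and a depth $d$. Let $\rho=n(n+1)/2$ and $L=d\rho$. Let
$(i_t,j_t)$, for $t=1,\dots,L$, run cyclically through the $\rho$ pairs of
labels $0\le i<j\le n$. Any $\rho$ consecutive terms contain all the pairs.

A \emph{state} is a pair $(a,s)$, with a label $a\in\{0,\dots,n\}$ and a
\emph{level} $s\in\{0,1,\dots,L,\infty\}$. Put
\[\pi_t(a,s)=(a,\min(s,t)).\]
For each level $s$ we define a finite multiset $B_s$ of states. Maps are
applied to multisets with multiplicities kept.
\begin{enumerate}[(1)]
\item $B_0$ consists of one copy of $(0,0)$.
\item $B_\infty$ consists of one copy of $(a,\infty)$ for every label $a$,
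and $2^{L-t}$ copies of $(i_t,t-1)$ for every $t=1,\dots,L$.
\item Let $1\le t\le L$, and let $k_t$ be the multiplicity of $(j_t,t)$ in
$\pi_tB_\infty$. We obtain $B_t$ from $\pi_tB_\infty$ by an \emph{exchange}.
All $k_t$ copies of $(j_t,t)$ are changed to $(i_t,t)$, and $k_t$ copies of
$(i_t,t-1)$ are changed to $(j_t,t-1)$.
\end{enumerate}
There are enough copies of $(i_t,t-1)$ for the exchange. Indeed $k_t$ counts
the members of $B_\infty$ with label $j_t$ and level at least $t$, so that
\[k_t\le1+\sum_{t'=t+1}^L2^{L-t'}=2^{L-t}.\]
We note also that
\begin{equation}\label{eq:trunc}
\pi_tB_s=\pi_tB_\infty\qquad\text{whenever }1\le t<s.
\end{equation}
For finite $s$ this holds because $\pi_t\pi_s=\pi_t$, and because the
exchange in $B_s$ only moves labels between the levels $s-1$ and $s$, which
$\pi_t$ identifies.

The structure $T(a,s)$ has a root with label $a$. For each member $(b,s')$ of
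$B_s$, counted with multiplicity, the root has a child whose subtree is
$T(b,s')$. Thus a state is attached to every node. Each $T(a,s)$ is the
computation tree of a finite system: take as many copies of every state as
the largest multiplicity.

\begin{lemma}\label{lem:paths}
$T(0,\infty)$ satisfies $F_n$, and $T(0,L)$ does not.
\end{lemma}

\begin{proof}
In $T(0,\infty)$ a path can stay at level $\infty$ and choose its labels
freely. On a path in $T(0,L)$ the level never increases, so from some point
on it has a constant value $t\le L$. If $t=0$ then all the later labels are
$0$. If $t\ge1$ then the label $j_t\ge1$ does not occur later, since
$(j_t,t)$ is not in $B_t$.
\end{proof}

\begin{lemma}\label{lem:collapse}
Let $\varphi$ be a formula of $\TL_m$ of depth at most $e\le d$. For every
label $a$, the truth value of $\varphi$ in $T(a,s)$ is the same for all
levels $s\ge e\rho$, including $s=\infty$.
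\end{lemma}

\begin{proof}
We use induction on $\varphi$. The claim is clear for predicate names, and it
is preserved by Boolean connectives. Let
$\varphi=O(\varphi_1,\dots,\varphi_m)$, and put $h=(e-1)\rho$.

Let $\chi(a,s)\in\{0,1\}^m$ list the truth values of
$\varphi_1,\dots,\varphi_m$ in $T(a,s)$. This is the colour of every node
with state $(a,s)$. By the induction hypothesis it has a value $\chi(a)$
independent of $s$ when $s\ge h$. Since $n+1>2^m$, there are labels $i<j$
with $\chi(i)=\chi(j)$. Choose $t$ with $h<t\le e\rho$ and
$(i_t,j_t)=(i,j)$, and define
\[\sigma(a,s)=\bigl(\chi(a,s),\,\min(s,t)\bigr).\]
We have $\sigma\pi_t=\sigma$, because $t\ge h$. We claim that
\begin{equation}\label{eq:sigma}
\sigma B_s=\sigma B_\infty\qquad\text{for all }s\ge t.
\end{equation}
For $s>t$, apply $\sigma$ to \eqref{eq:trunc}. For $s=t$, recall that $B_t$
comes from $\pi_tB_\infty$ by changing $i$ to $j$, or $j$ to $i$, in some
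states of levels $t-1$ and $t$. Both levels are at least $h$, so these
changes do not affect $\sigma$. Hence
$\sigma B_t=\sigma\pi_tB_\infty=\sigma B_\infty$.

Suppose now that $\sigma(a,s)=\sigma(b,s')$. Then either $s=s'$ or both
levels are at least $t$. In both cases $\sigma B_s=\sigma B_{s'}$, by
\eqref{eq:sigma}. So whenever two nodes have the same value of $\sigma$,
there is a bijection between their children that preserves $\sigma$. Choosing
such bijections successively from the roots, we obtain an isomorphism between
the trees of $T(a,s)$ and $T(b,s')$ that preserves $\sigma$, and therefore
preserves colours. The class $O$ is closed under isomorphism, so $\varphi$
has the same truth value in the two structures.

Finally, $\sigma(a,s)$ is the same for all $s\ge t$, and $t\le e\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Let $n\ge2^m$, and let $\varphi$ be a formula of $\TL_m$ of depth $d$. By
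Lemma~\ref{lem:collapse} it has the same truth value in $T(0,L)$ and in
$T(0,\infty)$. By Lemma~\ref{lem:paths} it is not equivalent to $F_n$.

Let now $n<2^m$. Read a colour as a number in binary notation. For
$1\le k\le n$ let $H_k$ be the modality of arity $m$ which says that on some
path each of the colours $1,\dots,k$ occurs infinitely often.

Consider a sequence $S_1,\dots,S_k$ of $k\le n$ distinct subsets of
$\{1,\dots,n\}$ whose union is the whole set. There are Boolean combinations
$\beta_1,\dots,\beta_m$ of $P_1,\dots,P_n$ that give a node $u$ the colour
$c$ if $\{i:u\in P_i\}=S_c$, and the colour $0$ if this set is not in the
sequence. Then $F_n$ is equivalent to the disjunction of the formulas
$H_k(\beta_1,\dots,\beta_m)$ over all such sequences. Each of them implies
$F_n$. Conversely, given a path that witnesses $F_n$, choose for each $i$ a
set that contains $i$ and occurs infinitely often on the path, and list the
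chosen sets without repetition.
\end{proof}

\begin{corollary}[The conjecture of Rabinovich and Maoz]\label{cor:RM}
For every $k\ge2$ the logic $\BTL_k$ has no finite base. Moreover, no
temporal logic with future modalities of bounded arity is at least as
expressive as $\BTL_k$.
\end{corollary}

\begin{proof}
The second claim holds because $\BTL_k$ contains every $F_n$. Suppose that
$\BTL_k$ has a finite base. For each modality $O$ of the base, the formula
$O(P_1,\dots,P_m)$ is equivalent to a formula of $\BTL_k$. Its truth at $u$
then depends only on the isomorphism type of $T_u$, so $O$ is a future
modality. This contradicts the second claim.
\end{proof}

We add three comments.
\begin{enumerate}[(1)]
\item The proof of the corollary applies to any logic that expresses all the
$F_n$ and whose formulas depend only on the subtree. Examples are $\ECTL^+$,
$\CTL^*$, the modal $\mu$-calculus, and every logic between them.
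\item The modalities $H_k$ belong to $\BTL_2$. Thus the least arity with
which $F_n$ can be expressed is $\lceil\log_2(n+1)\rceil$, whether we allow
all future modalities or only those of $\BTL_2$. Also, $\TL_{m+1}$ is
strictly stronger than $\TL_m$ for every $m$.
\item The restriction to the future is necessary. Let $\mathbf S$ be the
strict ``Since'', interpreted on the ancestors of a node. On any path, $X$
and $Y$ both hold infinitely often if and only if
$Y\wedge((\neg Y)\mathbin{\mathbf S}X)$ does \cite{MP90}. By iteration, $F_1$
and $\mathbf S$ express every $F_n$.
\end{enumerate}

\section{The incompleteness of bounded arity over the binary tree}
\label{sec:binary}

In the preceding models the number of children grows with the depth of the
formula. We now consider \emph{binary} structures, where every node has
exactly two children. In this section the two children are not ordered.

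\begin{theorem}\label{thm:binary}
If $n\ge2^m$ then no formula of $\TL_m$ is equivalent to $R_n$ over binary
structures.
\end{theorem}

This time the models depend on the formula, and we deal with its modalities
one at a time. The following notions will serve in the next section as well.

\subsection*{Terminology}

Fix a formula $\varphi$ whose modalities have arity $m$.
\begin{enumerate}[(1)]
\item List the subformulas of $\varphi$ that begin with a modality as
$\psi_1,\dots,\psi_\ell$, each after its own subformulas. Write
$\psi_k=O_k(\varphi_{k1},\dots,\varphi_{km})$. The arguments of $\psi_k$ are
Boolean combinations of predicate names and $\psi_1,\dots,\psi_{k-1}$.
\item For a structure $T$, let $T^{[k]}$ be its tree coloured by the truth
values of $\varphi_{k1},\dots,\varphi_{km}$. We call the colour of a node in
$T^{[k]}$ its \emph{$k$-th colour}. It depends only on the subtree of $T$ at
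that node.
\item An equivalence $\equiv$ on coloured trees is \emph{adequate} if it has
two properties. First, equivalent trees have the same colour at the root, and
belong to the same classes among $O_1,\dots,O_\ell$. Second, if the subtrees
at a set of pairwise incomparable nodes are replaced by equivalent ones, the
result is equivalent to the original tree. The set of nodes may be infinite.
Isomorphism is an adequate equivalence.
\item Given an adequate $\equiv$ and $0\le t\le\ell$, we write
$T\approx_tT'$ if the two roots satisfy the same predicates and
$T^{[k]}\equiv T'^{[k]}$ for all $1\le k\le t$.
\end{enumerate}

\begin{lemma}\label{lem:replace}\hfill
\begin{enumerate}[\rm(1)]
\item Let $T\approx_tT'$. If $t<\ell$ then the roots have the same $(t+1)$-st
colour. If $t=\ell$ then $T$ and $T'$ agree on $\varphi$.
\item Let $T'$ be obtained from $T$ by replacing the subtrees at a set of
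pairwise incomparable nodes by $\approx_t$-equivalent structures. Then
$T_u\approx_tT'_u$ for every node $u$ outside the replaced subtrees.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The roots agree on the predicates and on $\psi_1,\dots,\psi_t$, and hence
on their Boolean combinations.

(2) We use induction on $t$. The case $t=0$ is clear. Let $t\ge1$. Since
$\approx_t$ implies $\approx_{t-1}$, the induction hypothesis gives
$T_u\approx_{t-1}T'_u$ for every $u$ outside the replaced subtrees. By (1),
each such node has the same $t$-th colour in $T$ and in $T'$. Therefore
$(T'_u)^{[t]}$ is obtained from $(T_u)^{[t]}$ by replacing subtrees by
$\equiv$-equivalent ones. By adequacy the two are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $\varphi$ be a formula of $\TL_m$, and take isomorphism for $\equiv$.
Write $a(T,T')$ for the structure whose root has label $a$ and whose two
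immediate subtrees are $T$ and $T'$.

For $t=0,\dots,\ell$ we construct binary structures $Y$ and $N$, both with
label $0$ at the root, such that
\[Y\models R_n,\qquad N\not\models R_n,\qquad Y\approx_tN.\]
For $t=\ell$ this proves the theorem, by Lemma~\ref{lem:replace}(1).

For $t=0$, give every node of $Y$ the label $0$, and give every node of $N$
other than the root the label $1$.

Suppose that $Y,N$ are given for some $t<\ell$. For every label $a$ put
$Y_a=a(Y,Y)$ and $N_a=a(N,N)$. By Lemma~\ref{lem:replace} we have
$Y_a\approx_tN_a$, and their roots have the same $(t+1)$-st colour $c(a)$.
Since $n+1>2^m$, there are distinct labels $i,j$ with $c(i)=c(j)$. Name them
so that $i\ne0$. The coloured trees $Y_i^{[t+1]}$ and $Y_j^{[t+1]}$ have the
same colour at the root and the same immediate subtrees, and the same is true
with $N$ in place of $Y$. Hence
\begin{equation}\label{eq:twins}
Y_i^{[t+1]}\cong Y_j^{[t+1]},\qquad N_i^{[t+1]}\cong N_j^{[t+1]}.
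\end{equation}
Define
\[U=i(N_i,Y_j),\qquad V=i(Y_i,N_j).\]
\begin{enumerate}[$\bullet$]
\item $U\approx_tV$ by Lemma~\ref{lem:replace}(2), since $N_i\approx_tY_i$
and $Y_j\approx_tN_j$. In particular the two roots have the same $(t+1)$-st
colour.
\item $U^{[t+1]}\cong V^{[t+1]}$. This time we match the children crosswise,
$N_i$ with $N_j$ and $Y_j$ with $Y_i$, and use \eqref{eq:twins}. Thus
$U\approx_{t+1}V$.
\item $U\models R_n$. Pass from the root, with label $i$, to the root of
$Y_j$, with label $j\ne i$. Then follow a witnessing path of $Y$, which
begins with label $0$.
\item $V\not\models R_n$. A path from the root either begins with the labels
$i,i$ or enters a copy of $N$.
\end{enumerate}
By Lemma~\ref{lem:replace}(2), the structures $0(U,U)$ and $0(V,V)$ are as
required for $t+1$.
\end{proof}

\begin{remark}\label{rem:finite}
The theorem holds also over finite trees in which each node has zero or two
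children, if paths are taken to end in leaves. Only the case $t=0$ changes.
Let $Y$ be a single node with label $0$. Let $N$ be the full binary tree with
seven nodes, with label $0$ at the root and label $1$ elsewhere. On finite
trees $R_n$ is a first order property, so the obstruction does not depend on
infinite paths.
\end{remark}

\section{The incompleteness of finite temporal logics for one predicate}
\label{sec:one}

So far the inexpressible formulas have used more and more predicates. For the
logics $\TL_m$ this cannot be avoided, since a future property of one
predicate is itself a modality of arity one. It can be avoided for a finite
set of modalities that have truth tables.

In this section every node has a \emph{left} child and a \emph{right} child.
Let $\TL_{m,q}$ be the logic whose modalities are the classes of coloured
binary trees, with colours in $\{0,1\}^m$, that are defined by monadic second
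order sentences of quantifier depth at most $q$. The sentences may use the
order, the two child relations, and a constant for the root. Over the binary
tree, every finite set of future modalities with truth tables lies in some
$\TL_{m,q}$.

For a single predicate $P$ define
\[\gamma_1=P\wedge\EX\neg P,\qquad
\gamma_{a+1}=P\wedge\EX\gamma_a,\qquad
\theta_a=\neg P\wedge\EX\gamma_a,\]
and let $\Phi_n=F_n(\theta_1,\dots,\theta_n)$. This is a formula of $\BTL_2$.

\begin{theorem}\label{thm:one}
For all $m$ and $q$ there is an $n$ such that no formula of $\TL_{m,q}$ is
equivalent to $\Phi_n$ over the binary tree.
\end{theorem}

We can no longer interchange children. In place of this we use the fact that
a truth table distinguishes only finitely many kinds of parts of a tree.

\subsection*{Contexts}

A \emph{context} is obtained from a binary structure by replacing the subtree
at one node, other than the root, by a hole $\Box$. We write $C[T]$ for the
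result of filling the hole of $C$ with $T$. Coloured contexts are defined in
the same way, and have constants for the root and the hole. Two coloured
trees, or two coloured contexts, are \emph{$q$-equivalent} if they satisfy
the same monadic second order sentences of quantifier depth at most $q$. The
following is a standard instance of the composition method \cite{She75}.

\begin{lemma}\label{lem:comp}\hfill
\begin{enumerate}[\rm(1)]
\item The number of $q$-equivalence classes of coloured contexts is a finite
number $\kappa$ that depends only on $m$ and $q$.
\item Suppose that pairwise disjoint parts of a coloured tree, each a subtree
or a context, are replaced by $q$-equivalent parts. Then the resulting tree
is $q$-equivalent to the original one. There may be infinitely many parts,
and the hole is not counted as a node of a part.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a finite vocabulary of relations and constants there are, up to
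equivalence, finitely many sentences of quantifier depth at most $q$.

(2) In the Ehrenfeucht--Fra\"\i ss\'e game with $q$ rounds, the second player
copies the moves outside the parts and follows a winning strategy in each
pair of corresponding parts. A set is answered separately in each part. The
relations between a node inside a part and a node outside it depend on the
former only through its relations to the root and the hole of its part. The
local strategies preserve these relations, so the combined strategy wins.
\end{proof}

\subsection*{The models}

Fix $n=\kappa+1\ge2$. Write $\circ(T,T')$ for the structure whose root is
outside $P$, with left subtree $T$ and right subtree $T'$. Let $Z$ be the
binary structure in which $P$ is empty. For $1\le a\le n$ let $G_a$ be the
one in which $P$ consists of the nodes at distance less than $a$ from the
root. The root of $G_b$ satisfies $\gamma_a$ exactly when $a=b$.

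In the structures below, $P$ occurs only inside copies of $G_1,\dots,G_n$.
Each such copy is the right subtree of a node outside $P$ whose left child is
also outside $P$. If the copy is $G_a$, we say that this node has the
\emph{mark} $a$. Then $\theta_a$ holds exactly at the nodes with mark $a$.
Call a path \emph{fair} if it meets each of the $n$ marks infinitely often.
Thus $\Phi_n$ says that the structure contains a fair path.

We join $n$ arguments by means of unmarked nodes:
\[K(x_1,\dots,x_n)=\circ(x_1,\circ(x_2,\dots,\circ(x_{n-1},x_n)\dots)).\]
Put $K^0(y)=y$ and $K^{r+1}(y)=K^r(K(y,\dots,y))$. For contexts
$C_1,\dots,C_n$ and $r\ge0$, let $U_r(C_1,\dots,C_n)$ be the unique structure
$U$ with
\[U=K^r\bigl(K(C_1[U],\dots,C_n[U])\bigr).\]
It begins with $r+1$ layers of copies of $K$. To each copy in the last layer
the contexts $C_1,\dots,C_n$ are attached, and in each hole the construction
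starts again.

Call $(C_1,\dots,C_n)$ \emph{good} if for every $a$ the context $C_a$
contains no fair path, and the set of marks met on the way from its root to
its hole is $\{a\}$. For a good tuple, $U_r(C_1,\dots,C_n)$ satisfies
$\Phi_n$, since a path may traverse $C_1,\dots,C_n$ in turn forever.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\varphi$ be a formula of $\TL_{m,q}$. Predicates other than $P$ are
taken to be empty. We use the terminology of Section~\ref{sec:binary}, with
$q$-equivalence for $\equiv$. This equivalence is adequate by
Lemma~\ref{lem:comp}, and Lemma~\ref{lem:replace} holds with the same proof
when the children are ordered.

For $t=0,\dots,\ell$ we construct a good tuple $(C_1,\dots,C_n)$ and a
structure $N$ without a fair path, such that
\begin{equation}\label{eq:inv}
N\approx_tU_{\ell-t}(C_1,\dots,C_n).
\end{equation}
For $t=\ell$ the two structures agree on $\varphi$ and disagree on $\Phi_n$,
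which proves the theorem.

For $t=0$ take $C_a=\circ(\Box,G_a)$ and $N=Z$.

Suppose that \eqref{eq:inv} holds for some $t<\ell$. Put $r=\ell-t\ge1$ and
$U=U_r(C_1,\dots,C_n)$. Define new contexts
\[D_a=K\bigl(C_1[N],\dots,C_{a-1}[N],\;C_a,\;C_{a+1}[N],\dots,C_n[N]\bigr).\]
The way to the hole of $D_a$ leads through unmarked nodes and then through
$C_a$. An infinite path inside $D_a$ eventually stays in some $C_b$ or in a
copy of $N$. Hence $(D_1,\dots,D_n)$ is good.

For every map $f:\{1,\dots,n\}\to\{1,\dots,n\}$ let
\[V_f=U_{r-1}(D_{f(1)},\dots,D_{f(n)}).\]
We complete the construction in four steps.
\begin{enumerate}[(1)]
\item \emph{$V_f\approx_tU$ for every $f$.}

The structure $V_f$ begins with $r$ layers of $K$, and the contexts
$D_{f(a)}$ supply one more layer. To each copy of $K$ in that layer the
contexts $C_1,\dots,C_n$ are attached. So $V_f$ begins exactly as $U$ does.
Each hole of these contexts $C_b$ is filled in $U$ with $U$, and in $V_f$
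with either $N$ or $V_f$. Repeat the comparison in the holes that are filled
with $V_f$. We find that $V_f$ is obtained from $U$ by replacing copies of
$U$, at pairwise incomparable nodes, by copies of $N$. Since $N\approx_tU$,
Lemma~\ref{lem:replace}(2) applies.

\item \emph{The $(t+1)$-st colours of the pieces of $V_f$ do not depend on
$f$.}

By the same application of Lemma~\ref{lem:replace}, a node in the first $r$
layers of $V_f$ has the same $(t+1)$-st colour as the corresponding node of
$U$. Next, let $D_a^*$ be the context $D_a$ with the $(t+1)$-st colours that
its nodes have in $D_a[U]$. Since $V_f\approx_tU$, Lemma~\ref{lem:replace}
shows that these nodes have the same colours in $D_a[V_f]$. Therefore
$V_f^{[t+1]}$ begins with $r$ layers of $K$, coloured independently of $f$.
To each copy of $K$ in the last of these layers the coloured contexts
$D^*_{f(1)},\dots,D^*_{f(n)}$ are attached, and each hole is filled with
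$V_f^{[t+1]}$ again.

\item \emph{There is a map $f$ that omits a value and satisfies
$V_f\approx_{t+1}V_{\mathrm{id}}$.}

Since $n>\kappa$, there are $i\ne j$ such that $D_i^*$ and $D_j^*$ are
$q$-equivalent. Let $f(j)=i$, and let $f(a)=a$ for $a\ne j$. By (2),
$V_f^{[t+1]}$ is obtained from $V_{\mathrm{id}}^{[t+1]}$ by replacing the
$j$-th attached context $D_j^*$ by $D_i^*$ throughout the construction. The
two coloured trees are $q$-equivalent by Lemma~\ref{lem:comp}(2). By (1) we
also have $V_f\approx_tV_{\mathrm{id}}$.

\item \emph{For this $f$ the structure $V_f$ has no fair path.}

A path that eventually stays in one of the attached contexts $D_{f(a)}$ is
not fair, because the tuple is good. Every other path from the root consists
of unmarked nodes of the layers and of ways from the root to the hole of
contexts $D_b$ with $b\ne j$. Such a path never meets the mark $j$.
\end{enumerate}
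Since $V_{\mathrm{id}}=U_{\ell-t-1}(D_1,\dots,D_n)$, the tuple
$(D_1,\dots,D_n)$ and the structure $V_f$ satisfy \eqref{eq:inv} for $t+1$.
\end{proof}

Neither bound in Theorem~\ref{thm:one} can be dropped. Each $\Phi_n$ is a
modality of arity one with a monadic second order truth table. On the other
hand, $\EX$ and all the $F_n$ have truth tables of one fixed quantifier
depth.

Our results leave one combination undecided. Over the binary tree we treated
arbitrary modalities by means of $R_n$, and we treated fairness only for
definable modalities of bounded quantifier depth.

\medskip\noindent\textbf{Question:} Is there an $m$ such that $\TL_m$
expresses every $F_n$ over binary structures? Does the answer change if the
modalities may distinguish left from right?

\section{Conclusion}

None of the logics $\BTL_k$, $k\ge2$, has a finite base, and stronger future
modalities cannot supply one. To express fairness with respect to $n$
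predicates, a future logic needs a modality with at least $\log_2(n+1)$
arguments, however deeply its modalities are nested. A temporal logic that
expresses all the fairness properties with finitely many modalities must
therefore look outside the subtree of the current node, as ``Since'' does.

\begin{thebibliography}{99}

\bibitem{AHKLL10} R. Axelsson, M. Hague, S. Kreutzer, M. Lange, M. Latte.
Extended Computation Tree Logic. arXiv:1006.3709, (2010).

\bibitem{BSW12} M. Boja\'nczyk, H. Straubing, I. Walukiewicz. Wreath products
of forest algebras, with applications to tree logics. Logical Methods in
Computer Science 8(3:19), (2012).

\bibitem{CE81} E.M. Clarke, E.A. Emerson. Design and synthesis of
synchronization skeletons using branching time temporal logic. Logics of
Programs, LNCS 131, 52--71, (1981).

\bibitem{EH86} E.A. Emerson, J.Y. Halpern. ``Sometimes'' and ``not never''
revisited: on branching versus linear time temporal logic. Journal of the ACM
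33(1):151--178, (1986).

\bibitem{EL87} E.A. Emerson, C.-L. Lei. Modalities for model checking:
branching time logic strikes back. Science of Computer Programming
8(3):275--306, (1987).

\bibitem{GPSS80} D.M. Gabbay, A. Pnueli, S. Shelah, J. Stavi. On the temporal
analysis of fairness. 7th ACM Symposium on Principles of Programming
Languages, 163--173, (1980).

\bibitem{Hella96} L. Hella. Logical hierarchies in PTIME. Information and
Computation 129(1):1--19, (1996).

\bibitem{HR07} Y. Hirshfeld, A. Rabinovich. Expressiveness of metric
modalities for continuous time. Logical Methods in Computer Science 3(1:3),
(2007).

\bibitem{Kamp68} H. Kamp. Tense Logic and the Theory of Linear Order. Ph.D.
thesis, University of California, Los Angeles, (1968).

\bibitem{MP90} Z. Manna, A. Pnueli. A hierarchy of temporal properties. 9th
ACM Symposium on Principles of Distributed Computing, 377--410, (1990).

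\bibitem{RM01} A. Rabinovich, S. Maoz. An infinite hierarchy of temporal
logics over branching time. Information and Computation 171(2):306--332,
(2001).

\bibitem{RS06} A. Rabinovich, Ph. Schnoebelen. $\BTL_2$ and the expressive
power of $\ECTL^+$. Information and Computation 204(7):1023--1044, (2006).

\bibitem{She75} S. Shelah. The monadic theory of order. Annals of Mathematics
102:379--419, (1975).

\end{thebibliography}
\end{document}
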